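\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\HH}{\mathbf H}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\vp}{\boldsymbol\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Viscous shocks in non-resistive MHD]{Nonlinear stability of perpendicular viscous shocks for the 2D compressible non-resistive magnetohydrodynamic system}
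\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the nonlinear stability of planar viscous shocks for the 2D isentropic compressible magnetohydrodynamic system without magnetic diffusion. The magnetic field is tangent to the shock front, and the domain is a periodic channel of width $L$. A shock of strength $\delta$ is shown to be orbitally stable in $H^3$ whenever $L\delta$ is below a fixed constant. This covers weak shocks in any channel and shocks of any strength in a narrow channel. The perturbation is subject to no zero-mass, integrability or symmetry condition, and no spectral hypothesis is made. The velocity and the total pressure converge uniformly to those of a shifted shock. The density and the magnetic field in general do not, and we compute their residual from the initial data. The system violates the genuine coupling condition of the general theory of viscous shocks exactly in the direction normal to the front. Our proof uses the total pressure as an unknown in magnetic flux coordinates, together with two fluxes that vanish on every translate of the shock.
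\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}
We study shock waves in a viscous, perfectly conducting gas. In the channel $\Omega=\R\times(\R/L\mathbb Z)$, the isentropic magnetohydrodynamic (MHD) equations for the density $\rho$, the velocity $\uu=(u_1,u_2)$ and the magnetic field $\HH=(H_1,H_2)$ are
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\rho_t+\dv(\rho\uu)=0,\\
&\rho(\uu_t+\uu\cdot\nabla\uu)+\nabla\big(P(\rho)+\tfrac12|\HH|^2\big)=\mu\Delta\uu+(\mu+\lambda)\nabla\dv\uu+\HH\cdot\nabla\HH,\\
&\HH_t+\uu\cdot\nabla\HH=\HH\cdot\nabla\uu-\HH\dv\uu,\\
&\dv\HH=0.
\end{aligned}\right.
\end{equation}
Here $\mu>0$ and $\mu+\lambda\ge0$, and we write $\nu=2\mu+\lambda$. The pressure is smooth on $(0,\infty)$, with $P'>0$ and $(\rho^2P')'\ge0$. All polytropic and isothermal laws are included.

A planar shock is called \emph{perpendicular} if its normal is perpendicular to the magnetic field. Such a shock compresses the gas and the field by the same factor. Viscosity alone resolves it into a smooth traveling wave; the study of these profiles goes back at least to Marshall \cite{Marshall}. We ask whether the wave is stable under two-dimensional perturbations.

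\medskip
\noindent\textbf{Known results.} In one dimension, Matsumura and Nishihara \cite{MN} and Goodman \cite{Goodman} proved the stability of weak viscous shocks under perturbations of zero mass. For strictly parabolic systems the mass condition was removed in \cite{SX}, and Mascia and Zumbrun \cite{MZ} reduced the stability of large shocks with physical viscosity to a spectral condition. For the barotropic Navier--Stokes equations, Vasseur and Yao \cite{VY} and He and Huang \cite{HH} treated shocks of any strength under zero-mass perturbations. Kang, Vasseur and Wang \cite{KVW} treated weak shocks under general $H^1$ perturbations. Very recently Mei and Yuan \cite{MY} and Wu and Yuan \cite{WY} removed both restrictions, and allowed large perturbations as well.

In several dimensions, Wang and Wang \cite{WW} proved the stability of weak planar Navier--Stokes shocks in a periodic channel. Huang and Xu \cite{HX} obtained a result for weak shocks in $\R^3$. For large shocks there is a general theory under a spectral hypothesis, due to Zumbrun \cite{Zumbrun} and extended to MHD by Nguyen \cite{Nguyen}. Other results on MHD shocks assume positive resistivity. We mention \cite{BHZ,SR} in one dimension, and the study \cite{BMZ} of transverse bifurcations.

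For the non-resistive system \eqref{mhd}, the stability theory has centered on constant states; see Hu \cite{Hu}, Wu and Wu \cite{WuWu} and Zhu \cite{Zhu} for the plane, and Wu and Zhu \cite{WuZhu} for the torus. There the background field produces dissipation for derivatives along the field. In addition, the total pressure is dissipated in all directions. This was used by Dong, Wu and Zhai \cite{DWZ} for a field normal to the plane of motion, and by Qiao, Sun, Wu and Xu \cite{QSWX} for the heat-conducting system on the torus.

\medskip
\noindent\textbf{Motivation.} The theory in \cite{MZ,Zumbrun,Nguyen} requires the genuine coupling condition of Kawashima and Shizuta \cite{SK} at the end states. Without resistivity this condition fails for wave vectors perpendicular to the field. For a perpendicular shock that is the direction of propagation. Each end state is then surrounded by an infinite-dimensional family of equilibria, and a perturbation does not in general decay. The methods for constant states do not apply either, since the shock compresses the fluid for all time. To our knowledge, no multi-dimensional nonlinear stability theorem for a viscous shock of \eqref{mhd} was available, even for weak shocks.

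\medskip
\noindent\textbf{Main contributions.} Theorem \ref{main} provides such a result. It has three features.
\begin{itemize}
\item[(1)] \emph{The shock need not be weak.} The only condition is that the product of its strength and the width of the channel be small.
\item[(2)] \emph{The perturbation is general.} It only has to be small in $H^3$, and its $H^3$ norm stays small for all time, up to a shift.
\item[(3)] \emph{The limit is identified.} It is a shifted shock that carries a frozen pattern of density and magnetic field, determined by the initial mass per unit magnetic flux.
\end{itemize}

\subsection{Notations}
We write $\av g$ for the average of $g$ in the periodic variable, and $g^\sharp=g-\av g$. The symbol $\int g$ means the integral of $\av g$ over $\R$, and $\|\cdot\|_j$ is the $H^j$ norm for this normalized measure. The supremum norm is $\|\cdot\|_\infty$. A compact interval $\mathcal I\subset(0,\infty)$ is fixed throughout. The positive constants $c,C$ depend only on $P,\mu,\lambda$ and $\mathcal I$. The positive constants $c_*,C_*$ may also depend on the shock and on $L$.

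\subsection{Main results}
Consider a perpendicular shock with end states $(\rho_\pm,u_\pm\ee_1,b_\pm\ee_2)$, where $b_\pm>0$. The jump conditions give $\rho_+/b_+=\rho_-/b_-=:r_0$. Replacing $(\rho,\uu,t)$ by $(\rho/r_0,\sqrt{r_0}\,\uu,t/\sqrt{r_0})$ changes only $P,\mu,\lambda$ and preserves our assumptions, so we take $r_0=1$. Put
\[
v_\pm=1/\rho_\pm,\qquad p(v)=P(1/v)+\frac1{2v^2}.
\]
Then $p'<0<p''$. After a reflection we may assume that the shock faces to the right. The Lax and Rankine--Hugoniot conditions then read
\[
\delta:=v_+-v_->0,\qquad \sigma=\Big(\frac{p(v_-)-p(v_+)}{\delta}\Big)^{1/2},\qquad u_-+\sigma v_-=u_++\sigma v_+=:s_0 .
\]
Define $\bar v(\xi)$ and $\bar u(\xi)$ by $\bar v(0)=(v_-+v_+)/2$ and
\begin{equation}\label{profile}
\bar v'=G(\bar v),\qquad G(v)=\frac{v}{\nu\sigma}\big(p(v_+)-p(v)-\sigma^2(v-v_+)\big),\qquad \bar u=s_0-\sigma\bar v.
\end{equation}
Let $\bar x(\xi)=\int_0^\xi\bar v$, and define $\rho^s(\bar x(\xi))=1/\bar v(\xi)$ and $u^s(\bar x(\xi))=\bar u(\xi)$. With
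\[
\mathbf S=(\rho^s,\ u^s\ee_1,\ \rho^s\ee_2),
\]
the traveling wave $\mathbf S(x_1-s_0t)$ solves \eqref{mhd}. It is the \emph{viscous shock}.

For a small perturbation of $\mathbf S$ we can write $\HH=(-\partial_2\psi,\partial_1\psi)$, where the flux function $\psi$ is transported by the flow (see Section \ref{sec-flux}). Its level sets are closed field lines. The initial mass per unit flux is
\begin{equation}\label{Mdef}
M(y)=\frac1L\oint_{\{\psi(0,\cdot)=y\}}\frac{\rho_0}{|\HH_0|}\,d\mathcal H^1,\qquad y\in\R.
\end{equation}
For the shock itself, $M\equiv1$.

\begin{theorem}\label{main}
There is $c_0>0$, depending only on $P,\mu,\lambda$ and $\mathcal I$, with the following property. Suppose that $v_\pm\in\mathcal I$ and
\begin{equation}\label{thin}
L\delta\le c_0 .
\end{equation}
Then there is $\epsilon_0>0$ such that, if $\dv\HH_0=0$ and
\[
\epsilon:=\|(\rho_0,\uu_0,\HH_0)-\mathbf S\|_3\le\epsilon_0,
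\]
the system \eqref{mhd} has a unique global solution with these data satisfying
\begin{equation}\label{class}
(\rho,\uu,\HH)-\mathbf S\in C([0,\infty);H^3),\qquad \nabla\uu\in L^2_{\rm loc}([0,\infty);H^3).
\end{equation}
Moreover, there is a function $s\in C^1([0,\infty))$ such that
\begin{equation}\label{orbital}
\sup_{t\ge0}\|(\rho,\uu,\HH)(t)-\mathbf S(\cdot-s(t))\|_3\le C_*\epsilon,\qquad \lim_{t\to\infty}\dot s(t)=s_0 .
\end{equation}
As $t\to\infty$, with $\rho^s$ and $u^s$ evaluated at $x_1-s(t)$,
\begin{equation}\label{limit}
\|\uu-u^s\ee_1\|_\infty+\|H_1\|_\infty+\big\|P(\rho)+\tfrac12|\HH|^2-p(1/\rho^s)\big\|_\infty+\Big\|\frac{\rho}{H_2}-M(\psi)\Big\|_\infty\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{remark}
The total pressure and the ratio $\rho/H_2$ determine $\rho$ and $H_2$, so \eqref{limit} describes the whole solution. In particular $\|\rho/H_2-1\|_\infty\to\|M-1\|_\infty$. Hence the solution converges uniformly to the shifted shock if and only if $M\equiv1$.
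\end{remark}

\begin{remark}
A planar perturbation is periodic with every period. For such perturbations the theorem therefore holds for all shocks. If also $M\equiv1$ and $u_2\equiv0$, the problem reduces to the one-dimensional Navier--Stokes equations with pressure $p$. For those equations with polytropic pressure, \cite{MY,WY} allow much larger perturbations. They do not treat a variable $M$ or transverse perturbations.
\end{remark}

\begin{remark}
We do not know whether \eqref{thin} can be removed. Oblique shocks and three-dimensional perturbations are not treated here.
\end{remark}

\subsection{The stabilizing mechanism at the linear level}\label{sec-linear}
Linearize \eqref{mhd} at $(\rho_+,0,\rho_+\ee_2)$ and denote the perturbation by $(\tilde\rho,\tilde\uu,\tilde\HH)$. Apart from viscosity, the force in the momentum equation is
\[
-\nabla\Phi+\rho_+\partial_2\tilde\HH,\qquad \Phi=P'(\rho_+)\tilde\rho+\rho_+\tilde H_2 .
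\]
Its two parts are orthogonal in $L^2$, because $\dv\tilde\HH=0$. The dissipation of the velocity is therefore passed on to $\nabla\Phi$ and to $\partial_2\tilde\HH$ separately, and then to $\partial_2\tilde\rho$. The states with $\tilde\uu=0$, $\Phi=0$ and $\tilde\HH=\tilde H_2(x_1)\ee_2$ are stationary. They are labeled by the variation of $\rho/H_2$. This suggests using the total pressure and $\rho/H_2$ as unknowns in place of $\rho$ and $H_2$.

Near the shock, the energy identity acquires a source of size $\bar v'$ times the square of the perturbation. Since $\bar v'\le C\delta^2$, Poincar\'e's inequality bounds the non-planar part of this source by $CL^2\delta^2$ times the dissipation. This is the origin of \eqref{thin}.

\subsection{Difficulties and scheme of the proof}
The first difficulty is that the normal derivatives of $\rho/H_2$ are never dissipated, while the compression $\partial_1u_1$ would multiply their squares in an energy estimate. We use the flux function $\psi$ as the normal coordinate. The only transport is then along the field, and every cubic term in the higher-order estimates contains two dissipated factors. Coordinates adapted to field lines are familiar in non-resistive MHD; see for instance \cite{LXZ}. The terms generated by the profile are absorbed with monotone weights, as in \cite{Goodman,MZ}, and the dissipation of the total pressure is recovered through cross terms, as in \cite{DWZ,QSWX}. This is done in Lemmas \ref{basic}--\ref{cross}.

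The second difficulty is the planar part of the source, which is not small. The averages of the unknowns solve a perturbed one-dimensional Navier--Stokes system. We estimate its two fluxes in the frame of the shock. They vanish on all translates of the profile, and they solve the anti-derivative equations although no anti-derivative of the data is taken. The energy estimate of Matsumura and Nishihara \cite{MN}, written with the effective velocity as in \cite{VY,HH}, then has the right sign for a shock of any strength (Lemma \ref{layer}). Flux variables play a related role in Evans function computations \cite{BHLZ}.

The third difficulty is that $M-1$ does not decay and scatters sound waves for all time. These waves cross each field line at a nonzero speed, and a multiplier of Morawetz type turns this into a space-time bound (Lemma \ref{forcing}). The estimates are combined in Section \ref{sec-proof}.

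\section{Preliminaries}
\subsection{The profile and local solutions}
The bracket in \eqref{profile} is strictly concave and vanishes at $v_\pm$. Thus $0<G\le C\delta^2$ on $(v_-,v_+)$, and $G'(v_-)>0>G'(v_+)$. Every derivative of $\bar v$ is $G(\bar v)$ times a smooth function of $\bar v$. Consequently $c\le\sigma\le C$ and
\begin{equation}\label{vbar}
0<\bar v'\le C\delta^2,\qquad \int_\R\bar v'=\delta,\qquad |\bar v^{(j)}|\le C\bar v'\ \ (1\le j\le7),\qquad \bar v'\le C_*e^{-c_*|\xi|}.
\end{equation}
With $\bar p=p(\bar v)$ and $\bar\Sigma=\nu\bar u'/\bar v$, we have
\begin{equation}\label{profile2}
\bar u'=-\sigma\bar v',\qquad \bar p'-\sigma\bar u'=\bar\Sigma'.
\end{equation}

We use the standard local theory for symmetric hyperbolic--parabolic systems \cite{Kawashima}, whose proof is unchanged when a constant background is replaced by $\mathbf S$. If $(\rho_0,\uu_0,\HH_0)-\mathbf S\in H^3$, $\inf\rho_0>0$ and $\dv\HH_0=0$, then \eqref{mhd} has a unique local solution with the regularity \eqref{class}. The time of existence depends only on the norm of this difference and on $\inf\rho_0$.

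\subsection{Flux coordinates}\label{sec-flux}
Consider such a solution with $\inf H_2>0$. The average $\av{H_1}$ is independent of $x_1$ and square integrable, so it vanishes. Hence $\HH=(-\partial_2\psi,\partial_1\psi)$ with $\psi$ periodic in $x_2$. By the induction equation, we can normalize $\psi$ so that $\psi_t+\uu\cdot\nabla\psi=0$. The map $x\mapsto(y,z)=(\psi,x_2)$ is a diffeomorphism of $\Omega$. Write its inverse as $x_1=Y(t,y,z)$ and put
\[
v=Y_y=\frac1{H_2},\qquad w=Y_z=\frac{H_1}{H_2},\qquad r=\rho v,\qquad \ell=\ln r,\qquad \nn=(1,-w).
\]
From now on, $\nabla=(\partial_y,\partial_z)$, averages are taken in $z$, and $\nabla_x$ is the Eulerian gradient. We have
\[
\nabla_x=\big(v^{-1}\partial_y,\ \partial_z-wv^{-1}\partial_y\big),\qquad \HH\cdot\nabla_x=v^{-1}\partial_z,\qquad w_y=v_z,\qquad \av w=0.
\]
The material derivative is $D_t=\partial_t+u_2\partial_z$, and $Y_t=\uu\cdot\nn$. Define
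\[
\Pi(v,r)=P(r/v)+\frac1{2v^2},\qquad q=\Pi+\frac{w^2}{2v^2},
\]
\[
\mathbb T[\uu]=\mu\nabla_x\uu+(\mu+\lambda)(\dv_x\uu)\mathbb I,\qquad \mathbb S=\mathbb T[\uu]-q\mathbb I+\HH\otimes\HH,
\]
where $(\nabla_x\uu)_{ij}=\partial_{x_j}u_i$. Thus $q$ is the total pressure and $\mathbb S$ is the total stress. The system \eqref{mhd} becomes
\begin{equation}\label{cons}
\left\{\begin{aligned}
&r_t+(ru_2)_z=0,\qquad v_t=(\uu\cdot\nn)_y,\qquad w_t=(\uu\cdot\nn)_z,\\
&rD_t\uu=(\mathbb S\nn)_y+(v\mathbb S\ee_2)_z .
\end{aligned}\right.
\end{equation}
In particular $\av r$ is independent of time. It is the function $M$ in \eqref{Mdef}.

Since $\Pi_v<0$, we can regard $v$ as a function of $\Pi$ and $\ell$. Direct computation gives
\begin{equation}\label{coef}
dv=-k\,d\Pi+\alpha\,d\ell,\qquad k=\frac{v}{\rho P'(\rho)+v^{-2}},\qquad \alpha=k\rho P'(\rho)=v-\frac k{v^2}.
\end{equation}
We also put $\beta=\alpha/v^2$. The functions $k,\alpha,\beta$ are positive. Using $\HH\cdot\nn=0$ and $w_y=v_z$, we obtain from \eqref{cons}
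\begin{equation}\label{sys}
\left\{\begin{aligned}
&kD_t\Pi+u_{1,y}+\alpha u_{2,z}=wu_{2,y},\qquad D_tw-u_{1,z}=-wu_{2,z},\qquad D_t\ell+u_{2,z}=0,\\
&rD_tu_1+q_y-(w/v)_z=\mathcal V_1,\\
&rD_tu_2+\alpha\Pi_z+\beta\ell_z+v\big(w^2/(2v^2)\big)_z-wq_y=\mathcal V_2,
\end{aligned}\right.
\end{equation}
where $(\mathcal V_1,\mathcal V_2)=(\mathbb T[\uu]\nn)_y+(v\mathbb T[\uu]\ee_2)_z$.

In these coordinates the shock is $(v,w,r,\uu)=(\bar v,0,1,\bar u\ee_1)$, a function of $y-\sigma t$. Given a center $y_*$, we evaluate the profile at $\xi=y-y_*$ and define the perturbation
\[
\Theta=(\pi,w,\ell,\vp),\qquad \pi=\Pi-\bar p,\qquad \vp=(\varphi_1,\varphi_2)=\uu-\bar u\ee_1 .
\]
A bar over a coefficient denotes its value at $(v,r)=(\bar v(\xi),1)$.

\begin{lemma}\label{equiv}
Fix a time and a center $y_*$, and let $s=\av Y(y_*)$. Consider the norm $\|\Theta\|_3$ in flux coordinates and the norm $\|(\rho,\uu,\HH)-\mathbf S(\cdot-s)\|_3$ in Eulerian coordinates. If one of them is sufficiently small, then each is at most $C_*$ times the other.
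\end{lemma}

\begin{proof}
Suppose first that $\|\Theta\|_3$ is small, and put $d=Y-s-\bar x(\xi)$. Then $\nabla d=(v-\bar v,w)$, and $\av d=0$ at $\xi=0$. Hence $\|\nabla d\|_3\le C_*\|\Theta\|_3$ and $|d|\le C_*\|\Theta\|_3(1+|\xi|^{1/2})$. The derivatives of $\mathbf S$ decay exponentially, so the function
\begin{equation}\label{Sdiff}
\mathbf S(Y-s)-\mathbf S(\bar x(\xi))=d\int_0^1\mathbf S'(\bar x(\xi)+\theta d)\,d\theta
\end{equation}
has $H^3$ norm at most $C_*\|\Theta\|_3$. The same is true of $(\rho,\uu,\HH)-\mathbf S(\bar x(\xi))$. The change of variables is bi-Lipschitz, and its Jacobian matrix differs from that of the shock by a small $H^3$ function. Composition with it, or with its inverse, is therefore bounded on $H^3$. This gives one inequality.

For the other, repeat the argument in Eulerian coordinates with $\psi-y_*-\bar x^{-1}(x_1-s)$ in place of $d$. This function has gradient $(H_2-\rho^s,-H_1)$. It vanishes at some point of the line $x_1=s$, because that line meets the curve $\psi=y_*$.
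\end{proof}

\subsection{The shift and the perturbation system}
Define the planar quantities $V(t,y)$ and $U(t,y)$ by
\[
p(V)=\av\Pi,\qquad U=\av{u_1}.
\]
Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$ and $\int_\R\zeta=1$. We take $y_*=\sigma t+X(t)$, so that $\xi=y-\sigma t-X(t)$. The shift $X$ is determined by the usual orthogonality condition (compare \cite{WY})
\begin{equation}\label{orth}
\int\zeta(\xi)\,(V-\bar v(\xi))=0 .
\end{equation}
Set $\cG_j=\int\bar v'|\nabla^j\Theta|^2$ and
\begin{gather*}
\cE=\|\Theta\|_3^2,\qquad \cD_0=\|\nabla\vp\|_3^2+\sum_{j=0}^3\cG_j+\dot X^2,\qquad \cD=\cD_0+\|(\nabla\pi,\nabla w,\ell_z)\|_2^2,\\
\cN^2=\cN(T)^2=\sup_{[0,T]}\cE+\int_0^T\cD\,dt,\qquad \cN_0=\cN(0).
\end{gather*}
Until the end of Section \ref{sec-combine} we make the following assumption.
\begin{quote}
(A) On $[0,T]$ the solution has the regularity \eqref{class}, with $\inf\rho>0$ and $\inf H_2>0$. The shift $X\in C^1([0,T])$ satisfies \eqref{orth}, and $\cN(T)\le\epsilon_1$.
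\end{quote}
The number $\epsilon_1$ depends on the shock and on $L$, and will be decreased finitely many times. The regularity \eqref{class} carries over to flux coordinates by the chain rule. The energy identities of top order are justified by Friedrichs mollification.

By Sobolev's inequality, $\|(\Theta,\nabla\Theta)\|_\infty\le C_*\epsilon_1$, and hence $\int\zeta V_y\ge c_*$. Differentiating \eqref{orth} gives
\begin{equation}\label{Xeq}
\dot X\int\zeta V_y=-\int\zeta\,(V_t+\sigma V_y).
\end{equation}
The first equation in \eqref{sys} and the identity $\sigma\bar p'=\bar u'/\bar k$ show that $|\Pi_t+\sigma\Pi_y|\le C_*(|\Theta|+|\nabla\pi|+|\nabla\vp|)$. Therefore
\begin{equation}\label{Xsmall}
|\dot X|\le C_*\sup_{|\xi|\le1}\big(|\Theta|+|\nabla\pi|+|\nabla\vp|\big)\le\frac\sigma2 .
\end{equation}
We also have, by \eqref{vbar} and Poincar\'e's inequality in $z$,
\begin{equation}\label{diss}
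\|\bar v'\Theta\|_3+\|w\|_3+\|\Theta^\sharp\|_2\le C_*\cD^{1/2}.
\end{equation}

Call a function of $\xi$ \emph{localized} if it and its first five derivatives are bounded by $C\bar v'$. Put $\bar\nabla=(\bar v^{-1}\partial_y,\partial_z)$ and
\begin{gather*}
\bar{\mathbb T}[\vp]=\mu\bar\nabla\vp+(\mu+\lambda)(\operatorname{tr}\bar\nabla\vp)\mathbb I,\qquad \mathcal A\vp=(\bar{\mathbb T}[\vp]\ee_1)_y+(\bar v\bar{\mathbb T}[\vp]\ee_2)_z,\\
\mathbf F[\Theta]=\big(\pi_y-\bar v^{-1}w_z,\ \bar\alpha\pi_z+\bar\beta\ell_z\big).
\end{gather*}
Note that $\bar v\,\bar{\mathbb T}[\vp]:\bar\nabla\vp\ge c|\nabla\vp|^2$.

\begin{lemma}\label{pert}
Under {\rm(A)}, the perturbation satisfies
\begin{equation}\label{psys}
\left\{\begin{aligned}
&D_t\pi+\bar k^{-1}(\varphi_{1,y}+\bar\alpha\varphi_{2,z})=\dot X\bar p'+\mathcal L_0+\cR_0,\\
&D_tw-\varphi_{1,z}=\cR_1,\\
&D_t\ell+\varphi_{2,z}=0,\\
&\vp_t+\mathbf F[\Theta]-\mathcal A\vp=\dot X\bar u'\ee_1+\mathcal L_1+\cR_2,\\
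&w_y+\bar k\pi_z-\bar\alpha\ell_z=\cR_3 .
\end{aligned}\right.
\end{equation}
Here $\mathcal L_0$ is linear in $\Theta$ and $\mathcal L_1$ is linear in $(\Theta,\nabla\Theta)$, both with localized coefficients, and
\begin{equation}\label{rem}
\|(\cR_0,\cR_1)\|_3+\|(\cR_2,\cR_3)\|_2\le C_*(\cE\cD)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We subtract \eqref{profile2} from \eqref{sys}, using $D_t\bar g=-(\sigma+\dot X)\bar g'$ for any function $\bar g$ of $\xi$. The first equation becomes
\[
D_t\pi+k^{-1}(\varphi_{1,y}+\alpha\varphi_{2,z}-w\varphi_{2,y})=\dot X\bar p'+\bar u'(\bar k^{-1}-k^{-1}).
\]
Hence each term of $\cR_0$ is a smooth function of $(\bar v,\Theta)$ that vanishes at $\Theta=0$, times a component of $\nabla\vp$ or of $\bar v'\Theta$. Also $\cR_1=-w\varphi_{2,z}$. The constraint $w_y=v_z$ and \eqref{coef} give $\cR_3=(\bar k-k)\pi_z+(\alpha-\bar\alpha)\ell_z$.

Next, divide the momentum equations by $r$ and expand them in $\Theta$. The terms of order zero cancel by \eqref{profile2}, except for $\dot X\bar u'\ee_1$. The linear terms that do not belong to $\mathbf F$ or $\mathcal A$ contain $\bar u'$, $\bar u''$ or $\bar p'$, and they form $\mathcal L_1$. The derivative $\ell_y$ enters only through $v_y$, which is always multiplied by $w$, by $\nabla\vp$ or by $\bar u'$. Hence each term of $\cR_2$ is a factor of $H^2$ norm at most $C_*\cE^{1/2}$, times a component of
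\[
\nabla\pi,\quad\nabla w,\quad \ell_z,\quad w,\quad\nabla\vp,\quad\nabla^2\vp\quad\text{or}\quad\bar v'\Theta .
\]
Since $H^2$ and $H^3$ are algebras, \eqref{rem} follows from \eqref{diss}.
\end{proof}

\section{A priori estimates}
Assumption (A) is in force throughout this section. In Lemmas \ref{basic}--\ref{cross} it is essential that the constants $c,C$ do not depend on $\delta$ or $L$.

\subsection{Basic energy estimate}
Write $\Theta'=(\pi,w,\ell)$.

\begin{lemma}\label{basic}
There is a functional $E_0$ with $c\|\Theta\|_0^2\le E_0\le C\|\Theta\|_0^2$ and
\[
\frac{d}{dt}E_0+c\big(\|\nabla\vp\|_0^2+\cG_0\big)\le C\Big(\int\bar v'|\Theta'|^2+\dot X^2\Big).
\]
\end{lemma}

\begin{proof}
Let $e'(\rho)=P(\rho)/\rho^2$ and $W(v,r,w)=re(r/v)+(1+w^2)/(2v)$. Then $W_v=-q$. Put $\bar W=W(\bar v,1,0)$ and $\bar h=W_r(\bar v,1,0)$, and define the relative energy
\[
\eta=\frac r2|\vp|^2+W-\bar W+\bar p\,(v-\bar v)-\bar h\,(r-1).
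\]
Its quadratic part is $\frac12(|\vp|^2+\bar k\pi^2+\bar v^{-1}w^2+\bar\beta\ell^2)$, so $c|\Theta|^2\le\eta\le C|\Theta|^2$. By \eqref{cons},
\[
D_tW+u_{2,z}W=-q(D_tv+vu_{2,z})+\frac{wu_{1,z}+u_{2,z}}v=v(\mathbb S-\mathbb T[\uu]):\nabla_x\uu .
\]
Since $\nabla_x\bar u=\bar u'\nn/v$, we obtain the three identities
\begin{align*}
\partial_t\av{\tfrac r2|\vp|^2}&=\av{\vp\cdot\mathbb S\nn}_y-\av{v\mathbb S:\nabla_x\vp}+(\sigma+\dot X)\bar u'\av{r\varphi_1},\\
\partial_t\av W&=\av{v(\mathbb S-\mathbb T[\uu]):\nabla_x\vp}-\bar u'\av q,\\
\partial_t\av{\eta-\tfrac r2|\vp|^2-W}&=\bar p\bar u'+\bar p\av{\vp\cdot\nn}_y-(\sigma+\dot X)\av{\bar p'(v-\bar v)-\bar h'(r-1)}.
\end{align*}
Their sum is
\begin{equation}\label{eta}
\av\eta_t-\Xi_y+\av{v\mathbb T[\vp]:\nabla_x\vp}=B_1+B_2+B_3+B_4,
\end{equation}
where
\begin{align*}
\Xi&=\av{\vp\cdot\mathbb T[\uu]\nn-\bar\Sigma\varphi_1-(q-\bar p)\vp\cdot\nn},\\
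B_1&=\av{\bar\Sigma\varphi_{1,y}-v\mathbb T[\bar u\ee_1]:\nabla_x\vp},\\
B_2&=\av{\bar\Sigma'\varphi_1-\bar p'\vp\cdot\nn+\sigma\bar u'r\varphi_1},\\
B_3&=\av{-\bar u'(q-\bar p)-\sigma\bar p'(v-\bar v)+\sigma\bar h'(r-1)},\\
B_4&=\dot X\av{\bar u'r\varphi_1-\bar p'(v-\bar v)+\bar h'(r-1)}.
\end{align*}
At $(v,w)=(\bar v,0)$ we have $\mathbb T[\bar u\ee_1]\nn=\bar\Sigma\ee_1$ and
\[
v\mathbb T[\bar u\ee_1]:\nabla_x\vp=\bar\Sigma\varphi_{1,y}+(\mu+\lambda)\bar u'\varphi_{2,z}.
\]
The last term has average zero. Hence
\[
|\Xi|\le C\av{|\vp|(|\nabla\vp|+|\Theta'|)},\qquad |B_1|\le C\bar v'\av{|\Theta'||\nabla\vp|}.
\]
By \eqref{profile2}, $B_2=\av{\bar p'w\varphi_2+\sigma\bar u'(r-1)\varphi_1}$. Since $\bar h'=-\Pi_r(\bar v,1)\bar v'$,
\[
B_3=\sigma\bar v'\av{q-\bar p-\Pi_v(\bar v,1)(v-\bar v)-\Pi_r(\bar v,1)(r-1)} .
\]
It follows that $|B_2|+|B_3|+|B_4|\le C\bar v'\av{(|\Theta'|+|\dot X|)|\Theta|}$.

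Put $E_0=\int(1+\kappa\bar v)\eta$ with $0<\kappa\le1$. Multiplying \eqref{eta} by $1+\kappa\bar v$ and using \eqref{Xsmall}, we find
\[
\frac d{dt}E_0+c\|\nabla\vp\|_0^2+c\kappa\cG_0\le C\kappa\int\bar v'|\vp||\nabla\vp|+C\int\bar v'\big(|\Theta'||\nabla\vp|+(|\Theta'|+|\dot X|)|\Theta|\big).
\]
The first term on the right is absorbed when $\kappa$ is small. We fix such a $\kappa$ and apply Young's inequality to the remaining terms.
\end{proof}

\subsection{Higher-order energy estimates}
\begin{lemma}\label{high}
For $j=1,2,3$ there is a functional $E_j$ with $c\|\nabla^j\Theta\|_0^2\le E_j\le C\|\nabla^j\Theta\|_0^2$ and
\[
\frac d{dt}E_j+c\big(\|\nabla^{j+1}\vp\|_0^2+\cG_j\big)\le C\Big(\|\nabla^j\vp\|_0^2+\sum_{i<j}\cG_i+\dot X^2\Big)+C_*\cE^{1/2}\cD .
\]
\end{lemma}

\begin{proof}
Let $|\gamma|=j$. Write $g^\gamma=\partial^\gamma g$ and $\Theta_{\le j}=\sum_{i\le j}|\nabla^i\Theta|$. Differentiating \eqref{psys} gives
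\begin{align*}
D_t\pi^\gamma+\bar k^{-1}(\varphi^\gamma_{1,y}+\bar\alpha\varphi^\gamma_{2,z})&=A_0+\cR_0^\gamma-[\partial^\gamma,\varphi_2]\pi_z,\\
D_tw^\gamma-\varphi^\gamma_{1,z}&=\cR_1^\gamma-[\partial^\gamma,\varphi_2]w_z,\\
D_t\ell^\gamma+\varphi^\gamma_{2,z}&=-[\partial^\gamma,\varphi_2]\ell_z,\\
\vp^\gamma_t+\mathbf F[\Theta^\gamma]-\mathcal A\vp^\gamma&=A_1+\partial_yA_2+\partial_zA_3+\cR_2^\gamma .
\end{align*}
The $A_i$ collect the terms with localized coefficients. Those that contain $j+1$ derivatives of $\Theta$ have been put in divergence form. Thus
\[
|A_0|+|A_1|\le C\bar v'(\Theta_{\le j}+|\dot X|),\qquad |A_2|+|A_3|\le C\bar v'\Theta_{\le j}.
\]
Let $a=e^{\Lambda\bar v}$ with $\Lambda\ge1$, and define
\[
E_j=\frac12\sum_{|\gamma|=j}\int a\big(\bar k|\pi^\gamma|^2+\bar v^{-1}|w^\gamma|^2+\bar\beta r|\ell^\gamma|^2+|\vp^\gamma|^2\big).
\]
We multiply the four equations by $a\bar k\pi^\gamma$, $a\bar v^{-1}w^\gamma$, $a\bar\beta r\ell^\gamma$ and $a\vp^\gamma$, integrate, and sum. For $\ell^\gamma$ we use $\frac d{dt}\int rg=\int rD_tg$, which follows from \eqref{cons}.

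The weights do not depend on $z$. Hence the first-order terms with a $z$-derivative cancel in pairs, except for the term (iv) below. The terms with a $y$-derivative combine into $-\int a_y\pi^\gamma\varphi_1^\gamma$. By \eqref{Xsmall}, $a_t\le-\frac\sigma2\Lambda a\bar v'$. Integrating by parts in the terms with $\mathcal A$, $A_2$ and $A_3$, we obtain
\begin{equation}\label{highid}
\begin{aligned}
&\frac d{dt}E_j+c\int a|\nabla^{j+1}\vp|^2+c\Lambda\int a\bar v'|\nabla^j\Theta|^2\\
&\quad\le C\int a\bar v'\,\Theta_{\le j}\big(\Theta_{\le j}+|\dot X|+|\nabla^{j+1}\vp|\big)+C\Lambda\int a\bar v'|\nabla^j\vp|\big(\Theta_{\le j}+|\nabla^{j+1}\vp|\big)+\mathcal Q .
\end{aligned}
\end{equation}
Here $c,C$ are independent of $\Lambda$, and $\mathcal Q$ is the sum of the nonlinear terms. We apply Young's inequality, placing every factor $\Lambda$ on $\nabla^j\vp$. The derivative $\nabla^{j+1}\vp$ is absorbed, and $\int a\bar v'|\nabla^j\Theta|^2$ appears on the right with a constant independent of $\Lambda$. We fix $\Lambda$ so large that this term is absorbed as well. What remains is the asserted inequality, provided that $|\mathcal Q|\le C_*\cE^{1/2}\cD$. There are four kinds of terms in $\mathcal Q$.

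(i) \emph{Remainders.} Since $j\ge1$, we have $\|(\pi^\gamma,w^\gamma)\|_0\le\cD^{1/2}$. So \eqref{rem} bounds the terms with $\cR_0$ and $\cR_1$. One integration by parts gives $|\int a\cR_2^\gamma\cdot\vp^\gamma|\le C_*\|\cR_2\|_2\|\nabla\vp\|_3$.

(ii) \emph{Commutators.} We have $\|[\partial^\gamma,\varphi_2]\Theta'_z\|_0\le C_*\|\nabla\vp\|_2\|\Theta'_z\|_2\le C_*\cD$. These terms are multiplied by a factor of $L^2$ norm at most $C_*\cE^{1/2}$.

(iii) \emph{Transport.} This contributes $\frac12\int a\varphi_{2,z}(\bar k|\pi^\gamma|^2+\bar v^{-1}|w^\gamma|^2)$, which is at most $C_*\cE^{1/2}\cD$ in absolute value. The weight $r$ has removed the corresponding term for $\ell^\gamma$.

(iv) \emph{The term $-\int g\,\ell^\gamma\varphi^\gamma_{2,z}$, where $g=a\bar\beta(r-1)$.} We have $\|(g,g_y)\|_\infty\le C_*\cE^{1/2}$ and $\|g_z\|_\infty\le C_*\cD^{1/2}$. If $\partial^\gamma$ contains $\partial_z$, then $\|\ell^\gamma\|_0\le\cD^{1/2}$ and the bound follows. Otherwise $\partial^\gamma=\partial_y^j$, and
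\[
\int g\,\partial_y^j\ell\,\partial_y^j\varphi_{2,z}=-\int g_z\,\partial_y^j\ell\,\partial_y^j\varphi_2+\int\partial_y^{j-1}\ell_z\,\partial_y(g\,\partial_y^j\varphi_2).
\]
Both integrals on the right are bounded by $C_*\cE^{1/2}\cD$.
\end{proof}

\subsection{The dissipation for the total pressure and the transverse derivatives}
\begin{lemma}\label{cross}
The functional $E_4=\sum_{|\gamma|\le2}\int\bar v\,\vp^\gamma\cdot\mathbf F[\Theta^\gamma]$ satisfies $|E_4|\le C\cE$ and
\[
\frac d{dt}E_4+c\|(\nabla\pi,\nabla w,\ell_z)\|_2^2\le C\cD_0+C_*\cE\cD .
\]
\end{lemma}

\begin{proof}
Call a function \emph{admissible} if its squared $L^2$ norm is at most $C\cD_0+C_*\cE\cD$. Let $|\gamma|\le2$. By \eqref{psys} and \eqref{rem}, both $\partial^\gamma\Theta'_t$ and $\vp_t^\gamma+\mathbf F[\Theta^\gamma]$ are admissible.

We differentiate $E_4$ in time. When the derivative falls on a coefficient, the result is at most $C\int\bar v'|\vp^\gamma||\nabla\Theta^\gamma|\le C\cD_0$. When it falls on $\Theta^\gamma$, an integration by parts gives the bound $C\int(|\nabla\vp^\gamma|+\bar v'|\vp^\gamma|)|\partial^\gamma\Theta'_t|$. Therefore
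\[
\frac d{dt}E_4+\frac12\sum_{|\gamma|\le2}\int\bar v\,|\mathbf F[\Theta^\gamma]|^2\le C\cD_0+C_*\cE\cD .
\]
By the last equation in \eqref{psys}, the function $w_y^\gamma+\bar k\pi_z^\gamma-\bar\alpha\ell_z^\gamma$ is admissible. Since $\bar\alpha=\bar v-\bar k/\bar v^2$ and $\bar\beta=\bar\alpha/\bar v^2$, the vector $\mathbf F[\Theta^\gamma]$ differs by an admissible function from
\[
\tilde{\mathbf F}=\big(\pi_y^\gamma-\bar v^{-1}w_z^\gamma,\ \bar v\pi_z^\gamma+\bar v^{-2}w_y^\gamma\big).
\]
The mixed terms in $\bar v|\tilde{\mathbf F}|^2$ form the Jacobian $2(\pi^\gamma_zw^\gamma_y-\pi^\gamma_yw^\gamma_z)$, whose integral vanishes. Thus
\[
\int\bar v|\tilde{\mathbf F}|^2=\int\big(\bar v|\pi_y^\gamma|^2+\bar v^{-1}|w_z^\gamma|^2+\bar v^3|\pi_z^\gamma|^2+\bar v^{-3}|w_y^\gamma|^2\big).
\]
This controls $\nabla\pi^\gamma$ and $\nabla w^\gamma$. The last equation in \eqref{psys} then controls $\ell_z^\gamma$.
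\end{proof}

\subsection{The planar average}
In the rest of this section all functions depend only on $(t,y)$, except in the proof of Lemma \ref{planar}. Put
\begin{gather*}
\tau=V-\bar v,\qquad\chi=U-\bar u,\qquad m=|M-1|+|M'|,\\
Z=|\tau|+|\chi|,\qquad Z_1=|\tau_y|+|\chi_y|+|\chi_{yy}|+\bar v'Z .
\end{gather*}
Since $p(V)-\bar p=\av\pi$ and $\chi=\av{\varphi_1}$, we have
\begin{equation}\label{Z}
\|(Z,Z_1)\|_0+\|(Z,Z_1)\|_\infty\le C_*\cE^{1/2},\qquad \|Z_1\|_0^2+\int\bar v'Z^2\le C_*\cD .
\end{equation}
Since $M=\av r$ at every time, $\|m\|_0+\|m\|_\infty\le C_*\min(\cN_0,\cE^{1/2})$. At fixed $y$, the variable $\xi$ decreases at a rate of at least $\sigma/2$. Hence $\int_0^T\bar v'\,dt\le2\delta/\sigma$, and
\begin{equation}\label{B}
\mathcal B:=\int m^2\bar v'\qquad\text{satisfies}\qquad\int_0^T\mathcal B\,dt\le C_*\cN_0^2 .
\end{equation}

\begin{lemma}\label{planar}
The pair $(V,U)$ satisfies
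\begin{equation}\label{1d}
V_t=U_y+F_1,\qquad U_t+p(V)_y=\nu(U_y/V)_y+F_2,
\end{equation}
where $|F_1|+|F_{1,y}|+|F_2|\le C_*f$ and
\[
f=m(\bar v'+Z_1)+R,\qquad R\ge0,\qquad\|R\|_0\le C_*\min(\cE,\cD).
\]
\end{lemma}

\begin{proof}
Let $\Psi=(\Pi,w,r,\uu)$. By \eqref{sys}, $\Pi_t$ is a smooth function of $(\Psi,\nabla\Psi)$. The derivative $u_{1,t}$ is such a function plus a term linear in $\nabla^2\uu$ with coefficients depending on $\Psi$. We expand both expressions about $\av\Psi=(p(V),0,M,U,\av{u_2})$ and average in $z$. The first-order terms have average zero. The terms of order zero give
\[
p(V)_t=-\frac{U_y}{k(V_M,M)}+R_1,\qquad U_t=\frac1M\Big(-p(V)_y+\nu\Big(\frac{U_y}{V_M}\Big)_y\Big)+R_2,
\]
where $V_M$ is defined by $\Pi(V_M,M)=p(V)$. The function $\nabla\Psi$ is bounded, and so is $\av\Psi_{yy}$ by the one-dimensional Sobolev inequality. Hence the remainders satisfy $|R_1|+|R_{1,y}|+|R_2|\le C_*R$, where
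\[
R=\big\langle(|\Psi^\sharp|+|\nabla\Psi^\sharp|)(|\Psi^\sharp|+|\nabla\Psi^\sharp|+|\nabla^2\Psi^\sharp|)\big\rangle .
\]
The inequality $\|\av{g_1g_2}\|_0\le C\|g_1\|_1\|g_2\|_0$ and \eqref{diss} give $\|R\|_0\le C_*\|\Psi^\sharp\|_2^2\le C_*\min(\cE,\cD)$.

When $M=1$ we have $V_M=V$ and $k(V_M,M)=-1/p'(V)$. Replacing $M$ by $1$ therefore produces \eqref{1d}. The additional errors in $F_1$, $F_{1,y}$ and $F_2$ are at most $C_*m(|V_y|+|U_y|+|U_{yy}|)\le C_*m(\bar v'+Z_1)$.
\end{proof}

Subtracting \eqref{profile2} from \eqref{1d}, we obtain
\begin{equation}\label{1dp}
\tau_t=\chi_y+\dot X\bar v'+F_1,\qquad \chi_t+(p(V)-\bar p)_y=\Sigma_y+\dot X\bar u'+F_2,
\end{equation}
where $\Sigma=\nu U_y/V-\bar\Sigma$ satisfies $|\Sigma|\le C_*Z_1$. We call a function \emph{negligible} if its integral over $[0,T]\times\R$ is at most $C_*(\cN_0\cN+\cN^3)$ in absolute value.

\begin{lemma}\label{forcing}
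The function $f\,(Z+Z_1)$ is negligible.
\end{lemma}

\begin{proof}
Put $\mathcal M=\int m^2Z^2$. By \eqref{Z} and the Cauchy--Schwarz inequality,
\begin{equation}\label{fZ}
\int f(Z+Z_1)\le C_*\big(\mathcal B^{1/2}+\mathcal M^{1/2}\big)\cD^{1/2}+C_*\cE^{1/2}\cD .
\end{equation}
In view of \eqref{B}, it suffices to show that $\int_0^T\mathcal M\,dt\le C_*\cN_0^2$.

Let $\Gamma=-\int_{\bar v}^V(\theta-\bar v)p'(\theta)\,d\theta$, so that $\Gamma\ge c\tau^2$. We have
\[
-\tau(p(V)-\bar p)_y=\Gamma_y-\bar v'\big(p(V)-\bar p-p'(\bar v)\tau\big).
\]
Hence \eqref{1dp} gives
\[
(\tau\chi)_t-\big(\tfrac12\chi^2+\Gamma\big)_y=\tau\Sigma_y+b,\qquad |b|\le C_*\big(\bar v'Z^2+|\dot X|\bar v'Z+fZ\big).
\]
We multiply this by the time-independent weight $\omega(y)=\int_{-\infty}^ym^2\le C_*\cN_0^2$. Integration by parts yields
\begin{align*}
\frac d{dt}\int\omega\tau\chi+c\mathcal M&\le-\int(m^2\tau+\omega\tau_y)\Sigma+\int\omega|b|\\
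&\le C_*\cN_0\mathcal M^{1/2}\cD^{1/2}+C_*\cN_0^2(\cD+\mathcal B+\mathcal M),
\end{align*}
where we used \eqref{fZ}. As $\cN_0\le\epsilon_1$ is small, the terms with $\mathcal M$ on the right can be absorbed. Integrating in time and using \eqref{B} and $\cN_0\le\cN$, we get $\int_0^T\mathcal M\,dt\le C_*\cN_0^2\cN^2\le C_*\cN_0^2$.
\end{proof}

\subsection{The dissipation in the shock layer}
We introduce the fluxes
\[
J_1=U+\sigma V-s_0,\qquad J_2=\sigma\Big(U-\nu\frac{V_y}V-u_+\Big)-p(V)+p(v_+),\qquad J=(J_1,J_2).
\]
By \eqref{profile}, they vanish on every translate of the profile. Consequently
\begin{equation}\label{Jp}
J_1=\chi+\sigma\tau,\qquad J_2=\sigma\chi-(p(V)-\bar p)-\sigma\nu\big(\ln(V/\bar v)\big)_y .
\end{equation}
In particular $|J|\le C_*(Z+Z_1)$. The next lemma handles the one cubic term in their energy identity.

\begin{lemma}\label{cubic}
If $A_0(\bar v,V)$ is a smooth function, then $A_0(\bar v,V)\chi_yJ_2^2$ is negligible.
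\end{lemma}

\begin{proof}
By \eqref{Z}, Lemma \ref{forcing} and the inequality $\|Z\|_\infty^2\le C_*\|Z\|_0\|Z_1\|_0$, any function bounded by a constant times
\begin{equation}\label{list}
(Z+Z_1)Z_1^2+Z^3Z_1+\bar v'Z^3+|\dot X|\bar v'Z^2+fZ
\end{equation}
is negligible. Let $A$ and $\tilde A$ denote smooth functions of $\bar v$, so that their first derivatives in $t$ and $y$ are $O(\bar v')$. The derivatives $(A\tau^3)_t$ and $(A\chi^3)_t$ are negligible, since $\int Z^3\le C_*\cN^3$. So is the $y$-derivative of any function in $W^{1,1}(\R)$. We write $\simeq$ for equality up to negligible functions.

By \eqref{Jp}, $J_2=\sigma\chi-p'(\bar v)\tau+O(Z^2+Z_1)$. Hence, by \eqref{list},
\[
A_0(\bar v,V)\chi_yJ_2^2\simeq A_0(\bar v,\bar v)\chi_y\big(\sigma\chi-p'(\bar v)\tau\big)^2 .
\]
It remains to treat $A\chi^2\chi_y$, $A\tau^2\chi_y$ and $A\tau\chi\chi_y$. For the first,
\[
A\chi^2\chi_y\simeq\tfrac13(A\chi^3)_y\simeq0.
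\]
For the second, \eqref{1dp} gives
\[
A\tau^2\chi_y\simeq A\tau^2\tau_t\simeq\tfrac13(A\tau^3)_t\simeq0.
\]
For the third we use $(p(V)-\bar p)_y=p'(\bar v)\tau_y+O(ZZ_1+\bar v'Z)$. With $\tilde A=A/(2p'(\bar v))$, we obtain from \eqref{1dp}
\[
A\tau\chi\chi_y\simeq-\tfrac12A\chi^2\tau_y\simeq-\tilde A\chi^2(p(V)-\bar p)_y\simeq\tilde A\chi^2(\chi_t-\Sigma_y)\simeq\tfrac13(\tilde A\chi^3)_t+(\tilde A\chi^2)_y\Sigma .
\]
The last term is $O(ZZ_1^2)$, so it is negligible too.
\end{proof}

\begin{lemma}\label{layer}
We have
\[
\int_0^T\Big(\int\bar v'\tau^2+\dot X^2\Big)dt\le C_*(\cN_0\cN+\cN^3).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the energy of the fluxes.} Put $K(V)=-1/p'(V)$. Then $K>0$ and $K'=p''/(p')^2>0$. Direct computation from \eqref{1d} gives
\[
J_{1,t}=J_{2,y}+\nu(J_{1,y}/V)_y+F_3,\qquad K(V)J_{2,t}=J_{1,y}+F_4,
\]
where
\[
F_3=F_2+\sigma F_1,\qquad F_4=F_1+\sigma K(V)\big(F_2-\nu(F_1/V)_y\big).
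\]
Thus $|F_3|+|F_4|\le C_*f$. Let $a=1+\kappa\bar v$ with $0<\kappa\le1$. We multiply the two equations by $aJ_1$ and $aJ_2$, and use $V_t=-\sigma\bar v'+\chi_y+F_1$. This gives
\begin{align*}
&\frac12\frac d{dt}\int a(J_1^2+KJ_2^2)+\nu\int\frac aVJ_{1,y}^2+\frac\sigma2\int aK'\bar v'J_2^2+\frac\kappa2(\sigma+\dot X)\int\bar v'(J_1^2+KJ_2^2)\\
&\qquad=-\kappa\int\bar v'J_1\Big(J_2+\frac\nu VJ_{1,y}\Big)+\frac12\int aK'(\chi_y+F_1)J_2^2+\int a(J_1F_3+J_2F_4).
\end{align*}
The first integral on the right is at most
\[
\frac{\kappa\sigma}8\int\bar v'J_1^2+C_*\kappa\int\bar v'(J_2^2+J_{1,y}^2).
\]
It is absorbed by the left side when $\kappa$ is small. The other integrands on the right are negligible by Lemmas \ref{forcing} and \ref{cubic}. Since $\|J(0)\|_0^2\le C_*\cN_0^2$, we conclude that
\begin{equation}\label{Jest}
\int_0^T\Big(\|J_{1,y}\|_0^2+\int\bar v'|J|^2\Big)dt\le C_*(\cN_0\cN+\cN^3).
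\end{equation}

\textbf{Step 2: recovery of $\tau$.} The definition of $J$ gives the exact relation
\[
V_y=G(V)+\frac V{\nu\sigma}(\sigma J_1-J_2).
\]
Subtracting \eqref{profile}, we find
\[
\tau_y=G'(\bar v)\tau+b,\qquad|b|\le C_*(|J|+\tau^2).
\]
Choose $\xi_0\ge1$ such that $G'(\bar v)\le-c_*$ for $\xi\ge\xi_0$ and $G'(\bar v)\ge c_*$ for $\xi\le-\xi_0$. By \eqref{orth}, $\tau$ has a zero in $|\xi|\le1$. Gronwall's inequality therefore gives
\[
\sup_{|\xi|\le\xi_0}\tau^2\le C_*\int\bar v'b^2.
\]
Since $\bar v''=G'(\bar v)\bar v'$, we also have
\[
(\bar v'\tau^2)_y=3G'(\bar v)\bar v'\tau^2+2\bar v'\tau b .
\]
Integrating this over $\xi\ge\xi_0$ and over $\xi\le-\xi_0$, we obtain
\[
c_*\int_{|\xi|\ge\xi_0}\bar v'\tau^2\le C\sup_{|\xi|\le\xi_0}\tau^2+2\int\bar v'|\tau b|.
\]
Hence $\int\bar v'\tau^2\le C_*\int\bar v'b^2$. As $\|\tau\|_\infty$ is small, it follows that $\int\bar v'\tau^2\le C_*\int\bar v'|J|^2$.

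\textbf{Step 3: the shift.} We have $V_t+\sigma V_y=J_{1,y}+F_1$. By \eqref{Xeq} and Lemma \ref{planar},
\[
\dot X^2\le C_*\Big(\|J_{1,y}\|_0^2+\int\zeta f^2\Big)\le C_*\big(\|J_{1,y}\|_0^2+\mathcal B+\cE\cD\big).
\]
The lemma now follows from \eqref{Jest} and \eqref{B}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}
\subsection{Combining the estimates}\label{sec-combine}
\begin{proposition}\label{apriori}
There is $c_0>0$, depending only on $P,\mu,\lambda$ and $\mathcal I$, with the following property. If \eqref{thin} holds and $\epsilon_1$ is small enough, then {\rm(A)} implies $\cN(T)\le C_*\cN_0$, with $C_*$ independent of $T$ and $\epsilon_1$.
\end{proposition}

\begin{proof}
Choose $\kappa_1,\kappa_2,\kappa_3,\kappa_4>0$ successively small, independently of $\delta$ and $L$, and put $E=E_0+\sum_{j=1}^4\kappa_jE_j$. Apart from $\dot X^2$ and the nonlinear terms, the right side of each inequality in Lemmas \ref{high} and \ref{cross} is controlled by the dissipation in the preceding ones, starting with Lemma \ref{basic}. Hence $c\cE\le E\le C\cE$ and
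\begin{equation}\label{total}
\frac{dE}{dt}+c\cD\le C\Big(\int\bar v'|\Theta'|^2+\dot X^2\Big)+C_*\cE^{1/2}\cD .
\end{equation}
On each field line, $\pi$ takes the value $\av\pi=p(V)-\bar p$, $w$ takes the value $0$, and $\ell$ takes the value $\ln M$. Therefore
\[
\av{|\Theta'|^2}\le C(\tau^2+m^2)+CL^2\av{|\Theta'_z|^2}.
\]
Since $\bar v'\le C\delta^2$, this gives
\[
\int\bar v'|\Theta'|^2\le C\int\bar v'\tau^2+C\mathcal B+CL^2\delta^2\cD .
\]
The constants $c$ and $C$ do not depend on $\delta$ or $L$. We can thus fix $c_0$ so that, under \eqref{thin}, the last term is absorbed in \eqref{total}. Integrating in time and using \eqref{B} and Lemma \ref{layer}, we arrive at
\[
\cN^2\le C_*\big(\cN_0^2+\cN_0\cN+\cN^3\big).
\]
As $\cN\le\epsilon_1$, the claim follows when $\epsilon_1$ is small.
\end{proof}

\subsection{Global existence and uniform bounds}
Fix $\epsilon_1$ as in Proposition \ref{apriori}, and small enough for Lemma \ref{equiv}. Let $\epsilon\le\epsilon_0$ with $\epsilon_0$ small, so that $\rho_0$ and $H_{0,2}$ are bounded below by a positive constant. We choose the additive constant in $\psi(0,\cdot)$ so that $\av Y(0,0)=0$. By Lemma \ref{equiv}, the initial perturbation with center $y_*=0$ has norm at most $C_*\epsilon$.

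At $t=0$, the left side of \eqref{orth} is $O(\epsilon)$ when $X=0$. Its derivative in $X$ is at least $c_*$ for $|X|\le1$. So \eqref{orth} has a solution with $|X(0)|\le C_*\epsilon$, and then $\cN_0\le C_*\epsilon$. By local existence and the implicit function theorem, (A) holds for some $T>0$.

Let $T^*$ be the supremum of all $T$ for which (A) holds. For $T<T^*$, Proposition \ref{apriori} gives $\cN(T)\le C_*\epsilon\le\epsilon_1/2$, if $\epsilon_0$ is small. Define
\[
s(t)=\av Y\big(t,\sigma t+X(t)\big).
\]
Lemma \ref{equiv} yields the bound in \eqref{orbital} on $[0,T^*)$.

Suppose that $T^*<\infty$. The local theory is invariant under translations, so this bound allows us to continue the solution beyond $T^*$, with $\rho$ and $H_2$ bounded below. By \eqref{Xsmall}, the shift has a limit at $T^*$. Since $\int\zeta V_y\ge c_*$, it can be continued as well. The function $\cN(T)$ is continuous, so (A) holds for some $T>T^*$. This is a contradiction. Hence $T^*=\infty$, and
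\begin{equation}\label{global}
\sup_{t\ge0}\cE+\int_0^\infty\cD\,dt\le C_*\epsilon^2 .
\end{equation}
Uniqueness follows from the local theory.

\subsection{Large-time behavior}
Let $Q(t)=\|(\nabla\pi,\nabla w,\nabla\vp,\ell_z)\|_0^2$. By Lemma \ref{pert}, $\|\Theta_t\|_2\le C_*\cD^{1/2}$. Therefore $Q+|\dot Q|\le C_*\cD$, and \eqref{global} implies $Q(t)\to0$. Interpolation with the $H^3$ bound gives
\[
\|(\nabla\pi,\nabla w,\nabla\vp,\ell_z)\|_\infty\to0.
\]
Since $(\pi,w,\vp)$ is bounded in $L^2$ and $\av r=M$, it follows that
\begin{equation}\label{conv}
\|(\pi,w,\vp)\|_\infty+\|r-M\|_\infty\to0 .
\end{equation}

Now $M(y)\to1$ as $y\to\infty$, and $\sigma t+X(t)\to\infty$. Hence $\Theta\to0$ uniformly on bounded sets of $\xi$. By \eqref{Xsmall}, $\dot X\to0$. Evaluating at $\xi=0$, we conclude that
\[
\dot s=\av{\uu\cdot\nn}+(\sigma+\dot X)\av v\longrightarrow\bar u(0)+\sigma\bar v(0)=s_0 .
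\]

Finally, the function $d$ in the proof of Lemma \ref{equiv} tends to zero uniformly on bounded sets of $\xi$. The right side of \eqref{Sdiff} decays exponentially in $\xi$, uniformly in time. Thus $\mathbf S(Y-s)-\mathbf S(\bar x(\xi))\to0$ uniformly on $\Omega$. Since
\[
\uu=\bar u\ee_1+\vp,\qquad H_1=\frac wv,\qquad P(\rho)+\tfrac12|\HH|^2=\bar p+\pi+\frac{w^2}{2v^2},\qquad\frac\rho{H_2}=r,
\]
the limit \eqref{limit} follows from \eqref{conv}. Theorem \ref{main} is proved.\qed

\end{document}
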